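\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theo}{THEOREM}[section]
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{claim}[theo]{Claim}
\newtheorem{facts}[theo]{FACTS}
\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathbb G}
\newcommand{\CC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hilb}{Hilb}

\title[The Hilbert scheme of Palatini threefolds]{On the ideal sheaf and the Hilbert scheme of a Palatini threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Fania and Mezzetti that the
component of the Hilbert scheme of $\PP^5$ containing the Palatini
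threefolds is birational to $\GG(3,\check{\PP}^{14})$. The proof also
shows that the birational map is an open immersion on the set of all webs
whose degeneracy locus has the expected dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\PP^5$ be a Palatini scroll, that is, the locus where four
general sections of $\Omega_{\PP^5}(2)$ become linearly dependent. It is a
smooth threefold of degree $7$, ruled in lines over a cubic surface (see
\cite{o}). Its counterpart in $\PP^4$ is the projected Veronese surface,
which Castelnuovo \cite{c} obtained from a net of linear line complexes.

The four sections span a web of linear complexes, in other words a point
of the $44$-dimensional Grassmannian $\GG(3,\check{\PP}^{14})$. Sending a
web to its degeneracy locus gives a rational map $\rho$ from this
Grassmannian to the Hilbert scheme of $\PP^5$. Our purpose is to give a
simple proof of the main result of \cite{fm}.

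\begin{theo}[Fania--Mezzetti]\label{main}
A smooth Palatini scroll $X\subset\PP^5$ lies on a single irreducible
component $\cH$ of the Hilbert scheme, and
$$\rho:\GG(3,\check{\PP}^{14})\dashrightarrow\cH$$
is a birational map.
\end{theo}

Two things have to be shown: that $X$ determines its web, and that the
tangent space to the Hilbert scheme at $X$ has dimension at most $44$.
Fania and Mezzetti recover the web from the $4$-secant lines of $X$, using
results on families of multisecant lines and a formula of Kwak. They find
the tangent space from the scroll structure, a vanishing theorem for
bundles on the cubic surface, and Hirzebruch--Riemann--Roch. Two further
proofs are contained in generalizations of the theorem. Faenzi and Fania
\cite{ff} push the normal bundle down to the pfaffian hypersurface and
apply results of Mohan Kumar, Rao and Ravindra. Tanturri \cite{t}
expresses the normal sheaf through the cokernel of the transposed
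morphism, and then uses the Kempf--Lascoux--Weyman method on a product of
projective spaces.

We keep the division into two steps, but we work only with the ideal sheaf
$\cI_X$ on $\PP^5$. The Euler sequence gives at once
$$\Ext^i(\Omega_{\PP^5}(2),\cI_X(4))\cong H^{i+1}(\Omega_{\PP^5}).$$
The case $i=0$ recovers the web, and the case $i=1$ bounds the tangent
space. The only property of the degeneracy locus that we use is its
codimension. Neither its smoothness, nor its ruling, nor the cubic surface
plays any role, and no result of \cite{fm}, \cite{ff} or \cite{t} is
needed.

The tools are all known. The resolution of $\cI_X$ is a case of the
Hilbert--Burch theorem and an $\Omega$-resolution in the sense of Chang
\cite{ch}; see \cite{bcv} for a recent use of it for linear complexes.
Recovering a map of bundles from its degeneracy scheme by a cohomological
argument is familiar in the theory of foliations, and Claim
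\ref{injective} is in the spirit of Araujo and Corr\^ea \cite{ac}. The
study of the Hilbert scheme in codimension two through a resolution of the
ideal goes back to Ellingsrud \cite{e}, and the use of $\Ext^1$ of the
ideal with itself can be found in Kleppe \cite{k}. What we add is the
observation that the one formula above settles both steps.

In Section 2 we fix the notation, and in Section 3 we prove the theorem.
The last section records what else the argument gives.

\section{Notations and Preliminaries}

We work over $\CC$. Let $\PP^5$ be the space of lines in a
$6$-dimensional vector space $V$. We write $\cO$, $\Omega$, $T$ for its
structure sheaf, cotangent bundle and tangent bundle, and $\Hilb$ for its
Hilbert scheme. All groups $H^i$, $\Hom$ and $\Ext^i$ of sheaves are taken
on $\PP^5$.

The sheaves $\cO(-1)$ and $\cO(-2)$ have no cohomology. The Euler sequence
$$0\to\Omega(t)\to V^*\otimes\cO(t-1)\to\cO(t)\to0,$$
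for $t=0$ and $t=1$, gives
\begin{equation}\label{bott}
H^1(\Omega)\cong\CC,\qquad H^2(\Omega)=0,\qquad
H^i(\Omega(1))=0\ \text{ for all } i.
\end{equation}
For $t=2$ it identifies $W:=H^0(\Omega(2))$ with the $15$-dimensional
space $\wedge^2V^*$. The bundle $\Omega(2)$ has rank $5$ and determinant
$\cO(4)$. It is globally generated, because every linear form vanishing at
a vector $v\ne0$ is of the form $\omega(v,\cdot)$ with
$\omega\in\wedge^2V^*$.

\begin{definition}
A \emph{web} is a $4$-dimensional subspace $U\subset W$. The webs are the
points of $\GG:=\GG(3,\check{\PP}^{14})$, which has dimension
$4\cdot11=44$. The \emph{degeneracy locus} of $U$ is the subscheme
$X_U\subset\PP^5$ defined by the maximal minors of the evaluation map
$\phi_U:U\otimes\cO\to\Omega(2)$. We set
$$\GG_0:=\{U\in\GG\mid\dim X_U\le3\}.$$
\end{definition}

In particular every Palatini scroll is of the form $X_U$ with
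$U\in\GG_0$. We will use the following textbook facts.

\begin{facts}\label{facts}\
\begin{itemize}
\item[(i)] On a smooth variety, a function which is regular outside a
closed subset of codimension at least $2$ extends to a regular function
(\cite{h}, II.6.3A).
\item[(ii)] Let $B$ be a variety. A closed subscheme of $B\times\PP^5$
whose fibres all have the same Hilbert polynomial is flat over $B$
(\cite{h}, III.9.9), and so defines a morphism $B\to\Hilb$.
\item[(iii)] The Zariski tangent space to $\Hilb$ at a closed subscheme
$X$ is $\Hom(\cI_X,\cO_X)$ (\cite{gr}).
\item[(iv)] An injective dominant morphism of complex varieties is
birational (\cite{ha}, Proposition 7.16).
\end{itemize}
\end{facts}

\section{Webs of linear complexes and their degeneracy loci}

In this section we construct $\rho$ on $\GG_0$ and prove that it is
birational. Let $s_1,\dots,s_4$ be a basis of a web $U$, and consider
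$$\psi_U:\Omega(2)\to\det(\Omega(2))=\cO(4),\qquad
e\mapsto e\wedge s_1\wedge s_2\wedge s_3\wedge s_4 .$$
In a local frame the components of $\psi_U$ are, up to sign, the maximal
minors of $\phi_U$. Hence the image of $\psi_U$ is $\cI_{X_U}(4)$.

\begin{prop}\label{resolution}
For $U\in\GG_0$ and $X=X_U$, the sequence
\begin{equation}\label{res}
0\to U\otimes\cO\xrightarrow{\ \phi_U\ }\Omega(2)
\xrightarrow{\ \psi_U\ }\cI_X(4)\to0
\end{equation}
is exact.
\end{prop}

\begin{proof}
We have seen that $\psi_U$ is onto, and clearly $\psi_U\phi_U=0$. Outside
$X$ the $s_i$ are locally part of a frame, so the sequence is exact there.
In particular $\phi_U$ is injective. Let $e$ be a section of $\Omega(2)$
on an open set $A$, with $\psi_U(e)=0$. On $A\setminus X$ we have
$e=\sum f_is_i$ for unique regular functions $f_i$. By \ref{facts}(i) they
extend to $A$, and so does the equality.
\end{proof}

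The schemes $X_U$ are the fibres of the degeneracy locus
$\cX\subset\GG\times\PP^5$ of the universal evaluation map. Since $\cX$ is
projective over $\GG$, the set $\GG_0$ is open. It is also non-empty.
Indeed, the fibre of $\cX$ over a point $p\in\PP^5$ consists of the webs
which meet non-trivially the $10$-dimensional space of sections vanishing
at $p$. This is a Schubert variety of codimension $2$, so
$\dim\cX=42+5=\dim\GG+3$.

By \eqref{res} the Hilbert polynomial of $X_U$ is the same for all
$U\in\GG_0$. Thus, by \ref{facts}(ii), the map $\rho$ is a morphism
$$\rho:\GG_0\to\Hilb,\qquad U\mapsto[X_U].$$
Let $\cH$ be the closure of its image, with the reduced structure. Theorem
\ref{main} is contained in the following statement.

\begin{theo}\label{strong}
For every $U\in\GG_0$ the Hilbert scheme is smooth of dimension $44$ at
$[X_U]$, and $\cH$ is its only irreducible component through this point.
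The morphism $\rho:\GG_0\to\cH$ is injective and birational.
\end{theo}

We divide the proof into three Claims. In all of them $U\in\GG_0$,
$X=X_U$ and $\cI=\cI_X$.

\begin{claim}\label{key}
$\Hom(\Omega(2),\cI(4))=\CC\,\psi_U$ and $\Ext^1(\Omega(2),\cI(4))=0$.
\end{claim}

\begin{proof}[Proof (of Claim)]
Twist \eqref{res} by $\cO(-1)$ and by $\cO(-2)$. Since these two sheaves
have no cohomology, we get for all $i$
$$H^i(\cI(3))\cong H^i(\Omega(1))=0,\qquad H^i(\cI(2))\cong H^i(\Omega).$$
The Euler sequence $0\to\cO\to\cO(1)^{\oplus6}\to T\to0$ is locally split,
so it remains exact after tensoring with $\cI(2)$:
$$0\to\cI(2)\to\cI(3)^{\oplus6}\to T\otimes\cI(2)\to0 .$$
Therefore
$$\Ext^i(\Omega(2),\cI(4))=H^i(T\otimes\cI(2))\cong H^{i+1}(\cI(2))
\cong H^{i+1}(\Omega).$$
By \eqref{bott} this is $\CC$ for $i=0$ and zero for $i=1$. Finally
$\psi_U\neq0$.
\end{proof}

\begin{claim}\label{injective}
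If $U'$ is a web with $X_{U'}=X$, then $U'=U$.
\end{claim}

\begin{proof}[Proof (of Claim)]
The maps $\psi_U$ and $\psi_{U'}$ are non-zero elements of
$\Hom(\Omega(2),\cI(4))$, so they are proportional by Claim \ref{key}.
Taking global sections in \eqref{res}, for $U$ and for $U'$, we find
$$U=\ker H^0(\psi_U)=\ker H^0(\psi_{U'})=U'.$$
\end{proof}

\begin{claim}\label{tangent}
$\dim\Hom(\cI,\cO_X)\le44$.
\end{claim}

\begin{proof}[Proof (of Claim)]
Since $H^1(\cO)=0$, the sequence \eqref{res} gives $H^0(\cI(4))=W/U$.
Applying $\Hom(-,\cI(4))$ to \eqref{res} we obtain the exact sequence
$$\Hom_{\CC}(U,W/U)\to\Ext^1(\cI,\cI)\to\Ext^1(\Omega(2),\cI(4)).$$
The last term vanishes by Claim \ref{key}, so
$\dim\Ext^1(\cI,\cI)\le4\cdot11=44$.

Applying $\Hom(\cI,-)$ to $0\to\cI\to\cO\to\cO_X\to0$ we obtain the exact
sequence
$$\Hom(\cI,\cO)\to\Hom(\cI,\cO_X)\to\Ext^1(\cI,\cI).$$
Outside $X$, a homomorphism $\cI\to\cO$ is multiplication by a regular
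function. By \ref{facts}(i) this function extends to $\PP^5$, so it is
constant. The homomorphism is then a scalar multiple of the inclusion, and
its composition with $\cO\to\cO_X$ vanishes. Hence the first arrow is
zero, and $\Hom(\cI,\cO_X)$ injects into $\Ext^1(\cI,\cI)$.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{strong})]
By Claim \ref{injective} the morphism $\rho$ is injective on $\GG_0$.
Hence $\cH$ is an irreducible variety of dimension $44$, and
$\rho:\GG_0\to\cH$ is birational by \ref{facts}(iv). Let $x=[X_U]$ with
$U\in\GG_0$. By \ref{facts}(iii) and Claim \ref{tangent},
$$44=\dim\cH\le\dim_x\Hilb\le\dim T_x\Hilb\le44 .$$
So $\Hilb$ is smooth of dimension $44$ at $x$. Exactly one irreducible
component passes through $x$. It contains $\cH$ and has the same
dimension, so it is $\cH$.
\end{proof}

\section{Further properties of the map $\rho$}

Theorem \ref{strong} holds at every point of $\GG_0$, even when $X_U$ is
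singular, reducible or non-reduced. This has the following consequence.

\begin{prop}
The morphism $\rho:\GG_0\to\Hilb$ is an open immersion.
\end{prop}

\begin{proof}
The points of $\cH$ at which $\Hilb$ is smooth form a smooth variety
$\cH_0$, which is open in $\Hilb$. By Theorem \ref{strong}, $\rho$ is an
injective birational morphism from $\GG_0$ to $\cH_0$. By Zariski's Main
Theorem, a birational morphism with finite fibres to a normal variety is
an open immersion (\cite{mu}, III.9).
\end{proof}

The behaviour of $\rho$ outside $\GG_0$ is a separate question, which we
do not treat. It is studied in \cite{fm}, \S4, with a correction in
\cite{fme}.

\begin{rem}
The same proofs apply to $n-1$ sections of $\Omega_{\PP^n}(2)$, for every
$n\ge4$. One replaces $\cI(4)$, $\cI(3)$, $\cI(2)$ by $\cI(n-1)$,
$\cI(n-2)$, $\cI(n-3)$, and $44$ by the dimension
$(n-1)\left(\binom{n+1}{2}-n+1\right)$ of the Grassmannian. Thus the
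$(n-1)$-dimensional spaces of sections whose degeneracy locus has
codimension two form an open subscheme of the Hilbert scheme of $\PP^n$.
The case $n=4$ is that of Castelnuovo's Veronese surfaces. Birationality
for all these $n$ is due to Tanturri \cite{t}. The papers \cite{ff} and
\cite{t} also deal with degeneracy loci of higher codimension, to which
the present argument does not apply.
\end{rem}

\end{document}
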